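\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,cite}

\begin{document}

\begin{center}
{\Large\bf Finite-Size Clusters and Exact Intermittent Scaling}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The intermittency exponents that independently emitted clusters can
produce are determined completely. Point-like clusters give only integer
limiting exponents. Clusters of finite extension, which do not exclude one
another and contain enough particles, can give exact power laws for the
normalized factorial moments in all sufficiently small bins if and only if
$\phi_2<1$, $\phi_{q+1}-\phi_q\le1$ and $\phi_{q+q'}\ge\phi_q+\phi_{q'}$.
This holds in any dimension and for all ranks in one sample. The global
distributions of particles and clusters may be prescribed, provided the
multiplicity has finite moments. Most of the allowed spectra cannot be
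obtained by Poisson sampling of any density. In particular, all R\'enyi
dimensions can increase with the rank.
\end{abstract}

\section{Introduction}

Multiparticle production is called intermittent \cite{bp} when the
normalized factorial moments (NFMs) of the number $n$ of particles in a bin
grow as powers of the resolution,
\begin{equation}
F_q\equiv\frac{\langle n^{[q]}\rangle}{\langle n\rangle^q}
=a_q\left(\frac{\Delta}{\delta}\right)^{\phi_q}=a_qM^{D\phi_q},
\qquad n^{[q]}=n(n-1)\ldots(n-q+1).
\label{law}
\end{equation}
Here a $D$-dimensional phase space of volume $\Delta$ is cut into $M^D$
bins of volume $\delta$. The exponents define the anomalous dimensions
$d_q=\phi_q/(q-1)$ and the R\'enyi dimensions $D_q=D(1-d_q)$ (see
\cite{rev} for a review). We put $\phi_0=\phi_1=0$ and $a_0=a_1=1$.

The usual way to obtain (\ref{law}) is to add Poisson noise to a
fluctuating density \cite{bp}, and the theory of such densities is well
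developed. Log-infinitely divisible cascades scale exactly \cite{bm}, and
Barral has constructed a measure for every admissible multifractal spectrum
\cite{barral}. In all these models $\phi_q$ is convex in $q$, and the total
multiplicity follows a mixture of Poisson distributions.

Chekanov and Kuvshinov \cite{ck} started instead from a finite number of
particles grouped into independent point-like clusters. They expressed the
multiplicity distribution in a bin through global characteristics of the
sample and showed numerically that the NFMs rise with $M$. Their aim was a
scheme that yields (\ref{law}) with small non-zero exponents. We shall see
that point-like clusters can imitate such a law only over a short range of
$M$.

Extended clusters have been studied in several special forms. That
superposed clusters can build up a power-law correlation is an old idea in
cosmology \cite{ms}. For a Poisson superposition of self-similar clusters
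the factorial cumulants scale, while the NFMs bend upwards (see
\cite{hegyi} and references therein). Small-scale asymptotics for a class of
Poisson cluster processes were proved in \cite{apav}. In the search for the
QCD critical point one uses L\'evy walks \cite{cmc}, bunches of particles
\cite{bunch}, and the Power-law Model of Czopowicz \cite{cz}, which is the
closest to our construction. It accepts a given multiplicity distribution
and contains rigid groups of particles with a power-law distribution of
diameters. Its background-subtracted moments are found numerically to have
the monofractal exponents $\phi_q=(q-1)\phi_2$. There are also general
criteria for the realizability of given correlation functions \cite{kls}.
To our knowledge, none of these works determines which spectra $\phi_q$
clusters can produce.

In this paper we solve that problem. We keep the global description of
\cite{ck} and give the clusters an arbitrarily small extension. Under the
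assumptions stated in Sect.~2, the law (\ref{law}) can be made to hold for
all $M\ge M_q$, with no correction terms and no background subtraction, if
and only if
\begin{align}
\phi_{q+1}-\phi_q&\le1, \label{A}\\
\phi_{q+q'}&\ge\phi_q+\phi_{q'}, \label{B}\\
\phi_2&<1, \label{C}
\end{align}
where $q,q'\ge1$. Convexity is thus replaced by the much weaker condition
of superadditivity. We also find all limiting exponents when the number of
particles in a cluster is bounded. The results are collected in a theorem
at the end of Sect.~2. Sections 3 and 4 contain explicit solutions and
observable consequences.

\section{General Formalism}

We take the phase space to be the unit cube with periodic boundaries. A bin
is a cube of side $\ell=1/M$ and volume $p=\ell^D$. The total multiplicity
is $N$, and $\tilde F_q=\langle n^{[q]}\rangle$. For a flat distribution
$\tilde F_1=\langle N\rangle p$, so that (\ref{law}) reads
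\begin{equation}
\tilde F_q=a_q\langle N\rangle^qp^{\tau_q},\qquad \tau_q=q-\phi_q .
\end{equation}
Conditions (\ref{A})--(\ref{C}) say that $\tau_q$ is non-decreasing and
subadditive, with $\tau_2>\tau_1=1$. We fix a highest rank $Q$,
$2\le Q\le\infty$. All ranks below, including those in (\ref{A}) and
(\ref{B}), are finite and do not exceed $Q$.

The model is defined by two assumptions.

\medskip
1) An event contains $N_m$ clusters of $m$ particles, $m=1,2,\ldots$, with
$N=\sum_mmN_m$. As in \cite{ck}, the distribution of the configuration
$R=(N_1,N_2,\ldots)$ is given. It includes the distribution $P_N$ of $N$.
All moments of $N$ are finite, and $\langle N\rangle>0$. We denote by
$m_*\le\infty$ the supremum of the $m$ with $\langle N_m\rangle>0$.

2) For given $R$ the clusters are independent. Each has a uniformly
distributed centre. The positions of its $m$ particles relative to the
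centre are independent of the centre and have a joint distribution that
depends only on $m$. We call this distribution the {\em profile}.
\medskip

Let $C_{m,k}(\ell)$ be the $k$th factorial moment of the number of
particles that one $m$-particle cluster puts into the bin. Thus
$C_{m,1}=mp$. Let $\mu(m_1,\ldots,m_r)$ be the mean number of ordered
$r$-tuples of distinct clusters with multiplicities $m_1,\ldots,m_r$. The
quantity $n^{[q]}$ counts ordered $q$-tuples of distinct particles in the
bin. Sorting the tuples according to which of their members share a
cluster, we get the standard expansion
\begin{equation}
\tilde F_q=\sum_{\{B_1,\ldots,B_r\}}\ \sum_{m_1,\ldots,m_r}
\mu(m_1,\ldots,m_r)\prod_{i=1}^rC_{m_i,k_i},\qquad k_i=|B_i| ,
\label{master}
\end{equation}
where the first sum runs over all partitions of the set $\{1,\ldots,q\}$.
Since $\sum_mN_mm^k\le N^k$,
\begin{equation}
\sum_{m_1,\ldots,m_r}\mu(m_1,\ldots,m_r)\prod_{i=1}^rm_i^{k_i}
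\le\langle N^q\rangle .
\label{sum}
\end{equation}

We call the clusters {\em non-exclusive} if for each rank $q$ there is a
$c_q>0$ such that
\begin{equation}
\mu({\bf m},{\bf m}')\ge c_q\,\mu({\bf m})\,\mu({\bf m}')
\label{nonex}
\end{equation}
for all lists ${\bf m},{\bf m}'$ of total length at most $q$. This is a mild
requirement. If an event has $N_c$ clusters whose multiplicities are drawn
independently with probabilities $\pi_m$, then
$\mu=\langle N_c^{[r]}\rangle\prod_i\pi_{m_i}$, and (\ref{nonex}) holds as
soon as $\langle N_c^{[q]}\rangle>0$. This covers Poisson cluster models,
including the clan model of the negative binomial distribution \cite{clan},
for which $m_*=\infty$. For finite $m_*$ and $Q$ it is enough that some
possible configuration contains at least $Q$ clusters of every multiplicity
that occurs.

Two familiar cases will serve for comparison.

i) For point-like clusters \cite{ck}, $C_{m,k}=m^{[k]}p$. A non-vanishing
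NFM is then a polynomial,
\begin{equation}
F_q=\sum_{J=0}^{q-1}f_JM^{DJ},\qquad f_J\ge0,
\end{equation}
so its limiting exponent is an integer. The local slope
$\varphi=d\ln F_q/d\ln M^D$ is the mean of $J$ with the weights
$f_JM^{DJ}/F_q$, and its derivative is the variance of $J$. Write
$\varphi=k+\theta$ with integer $k$ and $0<\theta<1$. Averaging
$(J-k)(J-k-1)\ge0$ gives
\begin{equation}
\frac{d\theta}{d\ln M^D}\ge\theta(1-\theta).
\end{equation}
Hence $\theta/(1-\theta)$ grows at least in proportion to $M^D$. For
example, a slope of $0.10\pm0.02$ cannot persist over more than a factor
$1.57$ in $M^D$, whatever the distribution of $R$.

ii) If $n$ is Poisson distributed with a random mean $\xi$, then
$\tilde F_q=\langle\xi^q\rangle$. The Cauchy--Schwarz inequality gives the
well-known restrictions
\begin{equation}
F_qF_{q-2}\ge F_{q-1}^2,\qquad
\beta_q\equiv\phi_q-2\phi_{q-1}+\phi_{q-2}\ge0 .
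\label{convex}
\end{equation}

We now turn to arbitrary profiles.

\medskip
{\em 1) Restrictions on the exponents}
\medskip

Suppose that the limits
\begin{equation}
\phi_q=\lim_{M\to\infty}\frac{\ln F_q}{\ln M^D}
\label{limit}
\end{equation}
exist and are finite. This is weaker than (\ref{law}). Treating the events
with $N\le\Lambda$ and $N>\Lambda$ separately, we have for all $\Lambda,t>0$
\[
\tilde F_{q+1}\le\Lambda\tilde F_q+\Lambda^{-t}\langle N^{q+1+t}\rangle .
\]
With $\Lambda=p^{-\epsilon}$ this gives
$\tau_{q+1}\ge\min(\tau_q-\epsilon,\,t\epsilon)$. Letting $t\to\infty$ and
then $\epsilon\to0$, we obtain (\ref{A}). The cluster structure has not
been used here.

Let the clusters be non-exclusive. In (\ref{master}) for the rank $q+q'$,
keep only the partitions in which no block meets both $\{1,\ldots,q\}$ and
its complement. All terms are non-negative, so (\ref{nonex}) yields
\begin{equation}
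\tilde F_{q+q'}\ge c_{q+q'}\tilde F_q\tilde F_{q'} ,
\label{super}
\end{equation}
which implies (\ref{B}).

For $q>m_*$ the sum (\ref{master}) is finite and contains only terms with
$r\ge2$. Since $\langle N_m\rangle C_{m,k}\le\tilde F_k$, each term is at
most a constant times $\prod_i\tilde F_{k_i}$. Hence
$\phi_q\le\max\sum_i\phi_{k_i}$, the maximum being taken over
$k_1+\ldots+k_r=q$ with $r\ge2$. Together with (\ref{B}) this gives
\begin{equation}
\phi_q=\max_{1\le k<q}(\phi_k+\phi_{q-k}),\qquad q>m_* .
\label{sat}
\end{equation}

Finally, for $M\ge2$,
\[
\frac{\tilde F_2}{p}=\Big\langle\sum\prod_{i=1}^D(1-Mx_i)_+\Big\rangle
+p\sum_{m,m'}\mu(m,m')\,mm' .
\]
The first sum runs over ordered pairs of particles from the same cluster,
$x_i$ is their periodic distance along the $i$th axis, and
$y_+=\max(y,0)$. The first term does not increase with $M$. The second is
non-zero by (\ref{nonex}) and strictly decreases. So $\tilde F_2/p$ is not
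constant, and the exact law (\ref{law}) cannot hold with $\phi_2=1$. As
(\ref{A}) gives $\phi_2\le1$, the exact law requires (\ref{C}).

\medskip
{\em 2) Cluster profiles}
\medskip

In steps 2)--5) we assume (\ref{A})--(\ref{C}) and $m_*\ge Q$, and we
construct profiles for which (\ref{law}) holds. Condition (\ref{nonex}) is
not needed for this.

Fix any $w$ with $0<w\le1/6$. Every cluster will lie in the cube
$[0,3w]^D$ attached to its centre. A {\em chain} of $j\ge2$ particles and
length $x\le w$ consists of the points $\frac{ix}{j-1}(1,\ldots,1)$,
$i=0,\ldots,j-1$. A {\em cloud} consists of particles placed independently
and uniformly in $[2w,3w]^D$.

With probability $u_j(x)dx$, $2\le j\le m$, an $m$-particle cluster is a
$j$-chain of length $x$ together with a cloud of $m-j$ particles. With the
remaining probability it is a cloud of $m$ particles. The densities $u_j$
are the unknowns. They do not depend on $m$, and $u_j=0$ for $j>Q$.

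For $\ell\le w$ a bin cannot contain both a chain particle and a cloud
particle of the same cluster. Points whose coordinates have the ranges
$x_1,\ldots,x_D\le w$ all fall into the bin with probability
$\prod_i(\ell-x_i)_+$. The range of $k$ uniform points in an interval of
length $w$ has the distribution function $k(x/w)^{k-1}-(k-1)(x/w)^k$. For
$k$ cloud particles the probability is therefore
\[
\gamma_k(\ell)=\left(\frac{\ell^k}{w^{k-1}}
-\frac{k-1}{k+1}\,\frac{\ell^{k+1}}{w^k}\right)^D .
\]
A $j$-chain has $(j-i)\binom{i-1}{k-2}$ subsets of $k$ particles whose end
points are $i$ steps apart. Hence, for $k\ge2$,
\begin{align}
C_{m,k}&=\sum_{j=k}^mY_{jk}+Z_{m,k}, \label{Cmk}\\
Y_{jk}(\ell)&=k!\sum_{i=k-1}^{j-1}(j-i)\binom{i-1}{k-2}
\int u_j(x)\Big(\ell-\frac{ix}{j-1}\Big)_+^Ddx, \label{Y}\\
Z_{m,k}(\ell)&=\gamma_k(\ell)\Big(m^{[k]}
-\sum_{j=2}^m\big(m^{[k]}-(m-j)^{[k]}\big)\int u_j\,dx\Big). \label{Z}
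\end{align}
In particular, the $(D+1)$th derivative of $Y_{qq}$ is
\begin{equation}
Y_{qq}^{(D+1)}(\ell)=q!\,D!\,u_q(\ell).
\label{diag}
\end{equation}

Put $\bar N_j=\sum_{m\ge j}\langle N_m\rangle$. These numbers do not
increase with $j$, and they are positive for $j\le Q$. Equation
(\ref{master}) becomes
\begin{equation}
\tilde F_q=\bar N_qY_{qq}+U_q+\sum_\kappa V_\kappa,\qquad
U_q=\sum_{j>q}\bar N_jY_{jq}.
\label{split}
\end{equation}
Here $\kappa=(k_1,\ldots,k_r)$ runs over the partitions of the integer $q$
into $r\ge2$ parts, of which there are fewer than $2^{q-1}$. The function
$V_\kappa$ collects the terms of (\ref{master}) with these block sizes. The
one-cluster cloud term $\sum_m\langle N_m\rangle Z_{m,q}$ is included in
$V_{(1,\ldots,1)}$.

The term $U_q$ couples the rank $q$ to all longer chains, and the
$V_\kappa$ depend on the $u_j$ non-linearly. Pure powers $u_j$ would
therefore leave corrections to (\ref{law}). To cancel them we set
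\begin{equation}
u_j(x)=b_j\,x^{s_j-1}h_j(x)\quad(0<x\le\ell_j),\qquad s_j=D(\tau_j-1),
\label{ansatz}
\end{equation}
and $u_j(x)=0$ for $x>\ell_j$. By (\ref{A}) and (\ref{C}),
$0<s_2\le s_3\le\ldots$. The positive numbers $b_j$ and $\ell_j$ will be
chosen in step 5). The sequence $h=(h_j)$ ranges over the set ${\cal H}$ of
all sequences of measurable functions with $0\le h_j\le2$. This is a
complete metric space for the distance
$|h-h'|=\sup_j\|h_j-h'_j\|_\infty$. Our first requirement is
\begin{equation}
\ell_j\le w,\qquad 2b_j\ell_j^{s_j}/s_j\le2^{-j}.
\label{I}
\end{equation}
It gives $\sum_j\int u_j\,dx\le1/2$, so every $h\in{\cal H}$ defines
legitimate profiles.

\medskip
{\em 3) Estimates}
\medskip

For a function $X(\ell)$ on $(0,w]$ with a locally Lipschitz $D$th
derivative, define the complete norm
\[
\|X\|_\tau=\max_{0\le i\le D+1}\ \operatorname*{ess\,sup}_{0<\ell\le w}\
\ell^{\,i-D\tau}\,|X^{(i)}(\ell)| .
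\]
If $X$ also depends on $h$, let
\[
[X]_\tau=\sup_h\|X(h)\|_\tau
+\sup_{h\ne h'}\frac{\|X(h)-X(h')\|_\tau}{|h-h'|}.
\]
This quantity does not decrease with $\tau$, and the Leibniz rule gives
\begin{equation}
[XX']_{\tau+\tau'}\le2^{D+1}[X]_\tau[X']_{\tau'} .
\label{leib}
\end{equation}
The constants $K_j$, $K'_k$ and $L_q$ below may depend on $D$, $w$, the
exponents and the distribution of $R$. They do not depend on any $b_j$ or
$\ell_j$.

Let $|u(x)|\le x^{s-1}$ with $s>0$, and let
$y(\ell)=\int u(x)(\ell-\lambda x)_+^Ddx$ with $\lambda>0$. Then
\[
|y^{(i)}|\le\frac{D!}{s\lambda^s}\,\ell^{D+s-i}\quad(i\le D),\qquad
|y^{(D+1)}|=\frac{D!}{\lambda}\,|u(\ell/\lambda)|
\le\frac{D!}{\lambda^s}\,\ell^{s-1}.
\]
The function $Y_{jk}$ is a finite sum of such integrals and is linear in
$h_j$. On the support of $u_j$ we have
$x^{s_j-1}\le\ell_j^{s_j-s_k}x^{s_k-1}$. Therefore
\begin{equation}
[Y_{jk}]_{\tau_k}\le K_jb_j\ell_j^{s_j-s_k},\qquad 2\le k\le j .
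\label{Ybound}
\end{equation}
Our second requirement is
\begin{equation}
K_jb_j\ell_j^{s_j-s_k}\le2^{k-j-1}b_k,\qquad 2\le k<j .
\label{II}
\end{equation}
It gives $\sum_{j>k}[Y_{jk}]_{\tau_k}\le b_k/2$, and so
\begin{equation}
[U_q]_{\tau_q}\le\bar N_qb_q/2 .
\label{Ubound}
\end{equation}

The polynomial $\gamma_k$ starts with the power $\ell^{Dk}$, so
$\|\gamma_k\|_k$ is finite. By (\ref{Z}) and (\ref{I}),
$[Z_{m,k}]_k\le2m^k\|\gamma_k\|_k$. Condition (\ref{B}) implies
$\tau_k\le k$, and (\ref{Cmk}) now gives
\[
[C_{m,k}]_{\tau_k}\le K'_k\,m^k(1+b_k).
\]
With $b_1=0$ this also holds for $k=1$. From (\ref{leib}) and (\ref{sum})
we conclude that
\begin{equation}
[V_\kappa]_{\tau_\kappa}\le L_q\prod_{i=1}^r(1+b_{k_i}),\qquad
\tau_\kappa\equiv\sum_{i=1}^r\tau_{k_i}\ge\tau_q ,
\label{Vbound}
\end{equation}
where the last inequality follows from (\ref{B}). The cloud term included
in $V_{(1,\ldots,1)}$ obeys this bound because $\tau_{(1,\ldots,1)}=q$. All
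series converge absolutely in the norms used, so they may be differentiated
term by term. Our third requirement is that, for every $q$ and $\kappa$,
\begin{equation}
L_q\,\ell_q^{D(\tau_\kappa-\tau_q)}\prod_{i=1}^r(1+b_{k_i})
\le2^{-q}\bar N_qb_q .
\label{III}
\end{equation}

\medskip
{\em 4) Cancellation of the corrections}
\medskip

Assume (\ref{I}), (\ref{II}) and (\ref{III}), and define a map $T$ by
\begin{equation}
(Th)_q(\ell)=1-\frac{\ell^{1-s_q}}{q!\,D!\,\bar N_qb_q}
\Big(U_q+\sum_\kappa V_\kappa\Big)^{(D+1)}(\ell),\qquad 0<\ell\le\ell_q .
\label{T}
\end{equation}
Note that $1-s_q=D+1-D\tau_q$. By (\ref{Ubound}), the function
$\ell^{1-s_q}U_q^{(D+1)}$ and its Lipschitz constant with respect to $h$
are bounded by $\bar N_qb_q/2$. By (\ref{Vbound}) and (\ref{III}), the same
is true of $\ell^{1-s_q}\sum_\kappa V_\kappa^{(D+1)}$ for $\ell\le\ell_q$.
The subtracted term in (\ref{T}) and its Lipschitz constant are thus
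bounded by $1/(q!D!)\le1/2$, uniformly in $q$. Hence $T$ is a contraction
of ${\cal H}$ into itself, and it has a fixed point.

At the fixed point, (\ref{diag}), (\ref{split}) and (\ref{ansatz}) give
\[
\tilde F_q^{(D+1)}(\ell)=q!\,D!\,\bar N_qb_q\,\ell^{s_q-1}
\]
for almost all $\ell\le\ell_q$. Since $\|\tilde F_q\|_{\tau_q}$ is finite
and $\tau_q>1$, the function $\tilde F_q$ and its first $D$ derivatives
vanish as $\ell\to0$. Integrating $D+1$ times, we find
\begin{equation}
F_q=a_qM^{D\phi_q}\quad\mbox{for all }M\ge\frac1{\ell_q},\qquad
a_q=\frac{q!\,D!\,\bar N_q\,b_q}
{\langle N\rangle^q\,s_q(s_q+1)\ldots(s_q+D)} .
\label{exact}
\end{equation}

\medskip
{\em 5) Choice of the parameters}
\medskip

It remains to satisfy (\ref{I}), (\ref{II}) and (\ref{III}) together. Call
an inequality in (\ref{II}) or (\ref{III}) {\em marginal} if the cut-off
$\ell_j$ or $\ell_q$ enters it with the power zero. Every other inequality
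contains a positive power of exactly one cut-off on its left-hand side, and
each cut-off occurs in finitely many inequalities. For any given $b_j$, all
non-marginal inequalities therefore hold once the cut-offs are small
enough.

If (\ref{A}) and (\ref{B}) are strict, no inequality is marginal. The
$b_j$, and by (\ref{exact}) the amplitudes $a_q$, are then arbitrary
positive numbers.

In general, divide the ranks $j\ge2$ into groups with equal $\tau_j$. The
groups are successive intervals of integers, and only the last one can be
infinite. We fix the $b_j$ group by group, in increasing order.

A marginal inequality (\ref{II}) connects two members of one group. Going
upwards through the group, we meet finitely many positive upper bounds on
each $b_j$, so these inequalities can be satisfied. They remain true if all
$b_j$ of the group are multiplied by a common factor.

In a marginal inequality (\ref{III}) we have $\sum_i\tau_{k_i}=\tau_q$ with
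all $\tau_{k_i}\ge1$. Hence $r\le\tau_q$ and $\tau_{k_i}\le\tau_q-1$, so
each $k_i$ equals 1 or belongs to an earlier group. There are thus only
finitely many such inequalities for a group, even for an infinite one, and
their left-hand sides are already fixed. A large enough common factor
satisfies all of them. This completes the construction.

\medskip
{\em 6) Limiting exponents for any $m_*$}
\medskip

Now let the clusters be non-exclusive, with $m_*$ arbitrary, and assume
(\ref{A}), (\ref{B}) and (\ref{sat}). We use the profiles of step 2) with
chains of $j\le\min(Q,m_*)$ particles. If $s_j>0$, take
$u_j\propto x^{s_j-1}$ on $(0,w]$. If $s_j=0$, give the $j$-chains zero
length, so that $Y_{jk}\propto p$. Choose the total probability of a
$j$-chain positive, at most $2^{-j}$, and so small that
$Y_{jk}\le2^{-j}p^{\tau_k}$ for all $k\le j$. For $s_j>0$ this is possible
by (\ref{Ybound}).

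Then $C_{m,k}\le{\rm const}\cdot m^kp^{\tau_k}$, with a constant
independent of $m$. Equations (\ref{master}), (\ref{sum}) and (\ref{B})
give $\tilde F_q\le{\rm const}\cdot p^{\tau_q}$. A lower bound of the same
form follows from $\tilde F_q\ge\bar N_qY_{qq}$ for $2\le q\le m_*$. For
$q>m_*$ it follows by induction from (\ref{super}) and (\ref{sat}). Hence
(\ref{limit}) holds.

\medskip
We have proved the following result.

\medskip
\noindent{\bf Theorem.} {\em Let $D\ge1$ and $2\le Q\le\infty$. Let a
distribution of cluster configurations be given for which
$\langle N\rangle>0$ and all moments of $N$ are finite.

(a) If $m_*\ge Q$ and the numbers $\phi_q$ satisfy
(\ref{A})--(\ref{C}), there are profiles of arbitrarily small extension,
amplitudes $a_q>0$ and thresholds $M_q$ such that $F_q=a_qM^{D\phi_q}$ for
every rank $q\le Q$ and all $M\ge M_q$. If all inequalities (\ref{A}) and
(\ref{B}) are strict, the amplitudes can be prescribed as well.

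(b) For non-exclusive clusters, conditions (\ref{A})--(\ref{C}) are
necessary for such exact power laws, whatever the profiles.

(c) For non-exclusive clusters with any $m_*$, real numbers $\phi_q$ are
the limiting exponents (\ref{limit}) for some choice of profiles if and
only if they satisfy (\ref{A}), (\ref{B}) and (\ref{sat}).}
\medskip

Part (a) also gives local multiplicity distributions in closed form.
Suppose that $P_N$ ends at a finite $N=Q$ and that $Q$-particle clusters
occur. Then all non-vanishing factorial moments are exact powers, and for
$M\ge\max_qM_q$ the usual inversion formula gives
\begin{equation}
P_n(\delta)=\frac1{n!}\sum_{q=n}^Q\frac{(-1)^{q-n}}{(q-n)!}\,
a_q\langle N\rangle^q\left(\frac{\delta}{\Delta}\right)^{q-\phi_q}.
\end{equation}

The hypothesis (\ref{nonex}) cannot be dropped from (b). Let every event be
a single cluster of $Q<\infty$ particles. Replace the cloud by distinct
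fixed points, and take the cut-offs $\ell_q$ so small that no bin contains
two of them. Then all $V_\kappa$ vanish for $\ell\le\ell_q$, and the
construction needs only (\ref{A}) and (\ref{C}). Superadditivity thus
expresses the fact that several clusters can meet in one bin.

\section{Examples}

The first two examples use the configurations considered in \cite{ck}, with
$N=50$ and $D=1$. They can be solved without iteration. The densities $u_j$
vanish for $x>\ell_0$. A particle that is not in a chain is placed at a
distance of at least $\ell_0$ from the other particles of its cluster, so
there are no cloud terms.

\medskip
{\em 1) Weak intermittency from two-particle clusters}
\medskip

Let $N_1=20$ and $N_2=15$. Of the 2450 ordered pairs of particles, 30 lie
within a cluster, so $\tilde F_2=15C_{2,2}+2420\ell^2$. Point-like clusters
give $F_2=0.968+0.012M$. The local slope is then $0.012$ at $M=1$, $0.11$
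at $M=10$ and $0.55$ at $M=100$.

For extended clusters, $\tilde F_2''=30u_2+4840$. For $0<\phi_2<1$ the
choice
\begin{equation}
u_2(x)=\frac{484}{3}\left[\Big(\frac{\ell_0}{x}\Big)^{\phi_2}-1\right]
\quad\mbox{gives}\quad
F_2=\frac{1.936\,(M\ell_0)^{\phi_2}}{(1-\phi_2)(2-\phi_2)},
\qquad M\ge1/\ell_0 .
\end{equation}
It is admissible if $\ell_0\le1/2$ and
$\int u_2\,dx=\frac{484}{3}\,\ell_0\phi_2/(1-\phi_2)\le1$. For
$\phi_2=0.02$ and $\ell_0=1/4$ the integral equals $0.82$. The same
configuration thus gives an exact power law with a small exponent for every
$M\ge4$.

\medskip
{\em 2) Non-convex scaling from three-particle clusters}
\medskip

For $N_1=20$ and $N_3=10$, (\ref{master}) and (\ref{Y}) give
\[
\tilde F_2=10C_{3,2}+2390\,\ell^2,\qquad
\tilde F_3=10C_{3,3}+1410\,\ell\,C_{3,2}+109080\,\ell^3,
\]
\[
C_{3,2}''=2\,[u_2(\ell)+u_3(\ell)+4u_3(2\ell)],\qquad C_{3,3}''=6u_3(\ell).
\]
Take $\ell_0=1/500$ and, for $x\le\ell_0$,
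\[
u_3(x)=22791\,x,\qquad u_2(x)=15x^{-1/2}-239-u_3(x)-4u_3(2x).
\]
The function $u_2$ decreases on $(0,\ell_0/2]$ and on $(\ell_0/2,\ell_0]$,
and it exceeds 30 at both right end points. The total probability
$\int(u_2+u_3)\,dx$ is $0.77$, so the profile is legitimate. We obtain
$C_{3,2}=40\ell^{3/2}-239\ell^2$ and $C_{3,3}=22791\ell^3$, whence
\begin{equation}
F_2=0.16\,M^{1/2},\qquad F_3=0.4512\,M^{1/2},\qquad M\ge500 .
\end{equation}
Here $\phi_3=\phi_2$, and $F_3<F_2^2$ in the whole range. By
(\ref{convex}), no density with Poisson noise has these moments.

\medskip
{\em 3) Spectra beyond density models}
\medskip

A convex sequence with $\phi_0=\phi_1=0$ satisfies (\ref{B}). Part (a)
therefore covers every convex spectrum with $\phi_2<1$ that is compatible
with finite moments of $N$.

These spectra are a small part of the allowed set. For finite $Q$ they are
described by $0\le\phi_2\le\phi_3-\phi_2\le\ldots\le\phi_Q-\phi_{Q-1}\le1$
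and occupy the volume $1/(Q-1)!$ in the space of $(\phi_2,\ldots,\phi_Q)$.
Conditions (\ref{A})--(\ref{C}) hold on the entire cube
$q/2-1\le\phi_q\le(q-1)/2$, whose volume is $2^{1-Q}$. The convex fraction
is thus at most $2^{Q-1}/(Q-1)!$. This is $0.27$ for $Q=6$ and tends to
zero with increasing $Q$.

As an example with $Q=\infty$, take
\begin{equation}
\phi_q=\frac q2-\frac14-\frac1{4q},\qquad d_q=\frac12+\frac1{4q}.
\label{anti}
\end{equation}
The increments $\frac12+\frac1{4q(q+1)}$ are smaller than 1, and
$\phi_{q+q'}-\phi_q-\phi_{q'}>1/4$. This spectrum is therefore realized
exactly, for instance with a negative binomial $P_N$. Its R\'enyi
dimensions increase strictly with $q$ at every rank, whereas
(\ref{convex}) forbids any increase.

\medskip
{\em 4) A sharp bound on the exponent $\nu$}
\medskip

Exponents are often parametrized as $\phi_q=\phi_2(q-1)^\nu$. The
Ginzburg--Landau description of a phase transition gives $\nu=1.304$ for
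the relative slopes of the NFMs \cite{hn}, and $\nu$ has been measured in
heavy-ion collisions \cite{star}. For $\phi_2>0$ and even $Q\ge4$,
condition (\ref{B}) is equivalent to
\begin{equation}
\nu\ge\nu_Q=\frac{\ln2}{\ln\big[2(Q-1)/(Q-2)\big]},\qquad
\nu_4\simeq0.631,\quad\nu_6\simeq0.756 .
\label{nu}
\end{equation}
Indeed, $\phi_Q\ge2\phi_{Q/2}$ gives (\ref{nu}). Conversely, let
$\nu_Q\le\nu\le1$ and $k=q+q'\le Q$. By concavity,
\[
(q-1)^\nu+(q'-1)^\nu\le2(k/2-1)^\nu\le(k-1)^\nu ,
\]
where the last step holds because $(k-2)/(k-1)$ increases with $k$. For
$\nu\ge1$ the spectrum is convex.

For $\nu_Q\le\nu\le1$ and $\phi_2<1$, condition (\ref{A}) holds as well, so
the bound is attained. With moments up to the sixth rank, density models
require $\nu\ge1$, while non-exclusive clusters reach down to $\nu_6$ and
no further. These statements concern limiting exponents. Slopes fitted in a
finite range of $M$ need not obey them.

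\section{Bunching-Parameter Method}

The bunching parameters \cite{bun1,bun2},
\begin{equation}
\eta_q=\frac{q}{q-1}\,
\frac{P_q(\delta)P_{q-2}(\delta)}{P_{q-1}^2(\delta)},
\end{equation}
were used in \cite{ck} to distinguish cluster configurations. They also
separate cluster models from density models. For Poisson sampling of a
density, $n!P_n=\langle\xi^ne^{-\xi}\rangle$, and the Cauchy--Schwarz
inequality gives $\eta_q\ge1$ for every bin size.

Consider a sample from part (a) of the theorem for which (\ref{A}) is
strict. The quantity $n^{[k]}-n^{[k+1]}$ equals $k!$ at $n=k$ and is
non-positive for all other $n$. Hence
\[
\tilde F_k-\tilde F_{k+1}\le k!\,P_k(\delta)\le\tilde F_k .
\]
Since $\tilde F_{k+1}/\tilde F_k\to0$, we obtain for $q<Q$ and $M\to\infty$
\begin{equation}
\eta_q=\frac{a_qa_{q-2}}{a_{q-1}^2}\,M^{D\beta_q}\,\big(1+o(1)\big),
\end{equation}
with $\beta_q$ defined in (\ref{convex}). This connection between the two
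sets of exponents is known \cite{bun1,bun2}. The theorem shows that
independent clusters can make $\beta_q$ negative. For the spectrum
(\ref{anti}),
\begin{equation}
\beta_2=\frac58,\qquad \beta_q=-\frac1{2q(q-1)(q-2)},\quad q\ge3 .
\end{equation}
In this sample every NFM with $q\ge2$ grows as an exact power of $M$, yet
every bunching parameter with $q\ge3$ tends to zero. Intermittency can
therefore coexist with unlimited antibunching at all higher ranks.

\section{Conclusion}

We have found necessary and sufficient conditions on the intermittency
exponents of independently emitted, non-exclusive clusters, both for exact
power laws and for limiting slopes. The point-like model of \cite{ck} has
only integer limiting exponents. With an arbitrarily small extension, and
with enough particles per cluster, the same global distributions support
every spectrum that satisfies (\ref{A})--(\ref{C}).

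For such clusters, the only global characteristic that restricts the
limiting exponents is the largest cluster multiplicity $m_*$. By
(\ref{sat}), an exponent $\phi_q$ that exceeds all sums
$\phi_k+\phi_{q-k}$ requires clusters of at least $q$ particles. A
monofractal spectrum with $\phi_2>0$ has this property at every rank. A
violation of convexity rules out Poisson sampling of a density, and a
violation of superadditivity rules out non-exclusive independent clusters
as well.

The profiles used here establish existence and are not derived from a
production mechanism. The thresholds $M_q$ have not been optimized. For
finite $Q$ one threshold serves all ranks, but for $Q=\infty$ our
thresholds may grow with $q$. We have not determined which spectra admit a
scaling range common to infinitely many ranks.

\begin{thebibliography}{99}

\bibitem{bp} A.~Bia{\l}as and R.~Peschanski, Nucl. Phys. B273 (1986) 703;
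B308 (1988) 857.

\bibitem{rev} E.A.~De Wolf, I.M.~Dremin and W.~Kittel, Phys. Rep. 270
(1996) 1.

\bibitem{bm} E.~Bacry and J.F.~Muzy, Commun. Math. Phys. 236 (2003) 449,
cond-mat/0207094.

\bibitem{barral} J.~Barral, {\em Inverse problems in multifractal
analysis}, arXiv:1311.3895.

\bibitem{ck} S.V.~Chekanov and V.I.~Kuvshinov, J. Phys. G23 (1997) 951,
hep-ph/9611290.

\bibitem{ms} J.~McClelland and J.~Silk, Astrophys. J. 217 (1977) 331.

\bibitem{hegyi} S.~Hegyi, {\em Monofractal density fluctuations and scaling
laws for count probabilities and combinants}, hep-ph/9311301.

\bibitem{apav} N.~Antunes, V.~Pipiras, P.~Abry and D.~Veitch, ESAIM Probab.
Stat. 21 (2017) 369.

\bibitem{cmc} N.G.~Antoniou, F.K.~Diakonos, A.S.~Kapoyannis and
K.S.~Kousouris, Phys. Rev. Lett. 97 (2006) 032002.

\bibitem{bunch} V.Z.~Reyna Ortiz, M.~Rybczy\'nski and Z.~W{\l}odarczyk,
{\em Probing multi-particle bunching from intermittency analysis in
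relativistic heavy-ion collisions}, arXiv:2403.11294.

\bibitem{cz} T.~Czopowicz, {\em Simple Power-law Model for generating
correlated particles}, arXiv:2309.13706.

\bibitem{kls} T.~Kuna, J.L.~Lebowitz and E.R.~Speer, J. Stat. Phys. 129
(2007) 417; Ann. Appl. Probab. 21 (2011) 1253.

\bibitem{clan} A.~Giovannini and L.~Van Hove, Z. Phys. C30 (1986) 391.

\bibitem{hn} R.C.~Hwa and M.T.~Nazirov, Phys. Rev. Lett. 69 (1992) 741.

\bibitem{star} STAR Collaboration, Phys. Lett. B845 (2023) 138165.

\bibitem{bun1} S.V.~Chekanov and V.I.~Kuvshinov, Acta Phys. Pol. B25 (1994)
1189.

\bibitem{bun2} S.V.~Chekanov and V.I.~Kuvshinov, J. Phys. G22 (1996) 601,
hep-ph/9606202.

\end{thebibliography}

\end{document}
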